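# On hyperbolic pieces and $\mathrm{SL}_2(\mathbf C)$-representations of 3-manifolds

Claude

*Autonomous unpublished manuscript*

### Introduction

A closed, orientable 3-manifold is called *$\mathrm{SL}_2(\mathbf C)$-reducible* if every representation of its fundamental group in $\mathrm{SL}_2(\mathbf C)$ is reducible. The character variety of such a manifold records only its first homology, and it is an open problem to decide which manifolds have this property.

Hyperbolic manifolds do not, because their holonomy representations lift to $\mathrm{SL}_2(\mathbf C)$. Zentner [22] proved that $S^3$ is the only $\mathrm{SL}_2(\mathbf C)$-reducible integral homology sphere. Ghosh, Sivek and Zentner [9] solved the problem for manifolds whose first homology has exponent 2 or 3. In the other direction, Motegi [18] obtained toroidal examples by gluing two torus knot exteriors so that the meridian of each is the Seifert fiber of the other. For the parallel problem over $\mathrm{SU}(2)$, see [20].

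As far as we know, all the $\mathrm{SL}_2(\mathbf C)$-reducible manifolds in the literature are graph manifolds. This raises the question we study: does a hyperbolic piece in the torus decomposition force the existence of an irreducible representation? We show that it does not, however large its volume. We then show that when there is just one hyperbolic piece, the answer becomes yes if the first homology has odd order.

The difficulty in the positive result is that the character varieties of adjacent pieces might meet only at ideal points. We avoid it by replacing the pieces next to the hyperbolic one by solid tori. A graph manifold whose homology is generated by its boundary torus turns out to imitate a solid torus in two ways, and the distance between the two meridians is divisible by two distinct primes. The known bounds on exceptional Dehn fillings can then be applied. Extending abelian representations across a submanifold is a standard device [2], [9]. The role of the Seifert fiber comes from [18], and torus knot companions are treated in a similar way in [2].

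Our results are stated in Section 1. Section 2 contains some elementary lemmas, Section 3 deals with fillings of hyperbolic manifolds, and Section 4 constructs the two meridians. The last three sections prove the theorems.

## 1. The main results

All 3-manifolds will be compact, connected and orientable. The *pieces* of a manifold are those of the torus (JSJ) decompositions of its prime summands.

Let $Q$ be the twisted $I$-bundle over the Klein bottle. Its fundamental group is $\langle a,b\mid aba^{-1}=b^{-1}\rangle$, and $a^2,b$ form a basis of $\pi_1(\partial Q)$. Given a knot $K\subset S^3$ with exterior $E(K)$, meridian $\mu$ and longitude $\lambda$, and a nonzero integer $p$, set
$$Y(K,p)=E(K)\cup Q,\qquad a^2=\mu,\quad b=\mu^p\lambda .$$

THEOREM 1.1. *Suppose that $p$-surgery on $K$ is a lens space. Then $H_1(Y(K,p))\cong\mathbf Z/4p$, and every representation of $\pi_1(Y(K,p))$ in $\mathrm{SL}_2(\mathbf C)$ has finite cyclic image. Consequently there are closed, irreducible, $\mathrm{SL}_2(\mathbf C)$-reducible 3-manifolds having exactly one hyperbolic piece, and the volume of this piece can be arbitrarily large.*

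For example, take the $(-2,3,7)$ pretzel knot with $p=18$ or $19$. The order of the homology in Theorem 1.1 is always even, and the next theorem shows that this is necessary.

THEOREM 1.2. *Let $Y$ be a closed 3-manifold with exactly one hyperbolic piece. If $H_1(Y)$ is finite of odd order, then $\pi_1(Y)$ has an irreducible representation in $\mathrm{SL}_2(\mathbf C)$.*

There is no restriction on the number of cusps of the hyperbolic piece, on the Seifert pieces, or on the odd primes dividing $|H_1(Y)|$. We have not been able to treat odd order with two or more hyperbolic pieces in general; see Question 7.1.

Cho, Kim, Kim and Yoon [6, Conj. 1] conjecture, among other things, that every nontrivial knot group has a nonabelian representation in $\mathrm{SL}_2(\mathbf C)$ with parabolic meridians. Our method gives the following case of this assertion.

THEOREM 1.3. *Let $K\subset S^3$ be a nontrivial knot whose exterior has at most one hyperbolic piece. Then $\pi_1(E(K))$ has an irreducible representation in $\mathrm{SL}_2(\mathbf C)$ in which the meridians have trace $2$.*

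## 2. Preliminaries

Unless another target is named, a *representation* of a manifold will mean a homomorphism from its fundamental group to $\mathrm{PSL}_2(\mathbf C)$. It is *reducible* if its image fixes a point of $\mathbf CP^1$. Call a closed manifold *triangular* if all its representations are reducible. When $H^2(Y;\mathbf Z/2)=0$, every representation of $Y$ lifts to $\mathrm{SL}_2(\mathbf C)$. Hence a $\mathbf Z/2$-homology sphere is triangular exactly when it is $\mathrm{SL}_2(\mathbf C)$-reducible.

The first lemma is classical.

LEMMA 2.1. *Let $a,b,c\ge2$ be integers.*

(1) *Every $g\in\mathrm{PSL}_2(\mathbf C)$ is a product $xy$ with $x^a=y^b=1$. If $g$ is parabolic and $a\ne b$, then $x$ and $y$ can be chosen without a common fixed point.*

(2) *The group $T(a,b,c)=\langle x,y\mid x^a,y^b,(xy)^c\rangle$ has an irreducible representation.*

*Proof.* Put $\xi=e^{\pi i/a}$, $\eta=e^{\pi i/b}$ and
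$$x=\begin{pmatrix}\xi&1\\0&\xi^{-1}\end{pmatrix},\qquad y=\begin{pmatrix}\eta&0\\t&\eta^{-1}\end{pmatrix}.$$
The matrix $xy$ is never $\pm I$, and its trace takes every value as $t$ varies. Thus it represents every nontrivial conjugacy class of $\mathrm{PSL}_2(\mathbf C)$. The pair $x,y$ is reducible only when this trace is $2\cos(\pi/a\pm\pi/b)$. Part (1) follows, the case $g=1$ being trivial.

For (2), the trace $-2\cos(\pi/c)$ gives an irreducible pair unless $1/a+1/b+1/c=1$. For $T(3,3,3)$ use the trace $1$. The groups $T(2,4,4)$ and $T(2,3,6)$ map onto $T(2,2,2)$ and $T(2,3,3)$ respectively. □

A *knot manifold* is a 3-manifold $X$ whose boundary is a torus. We identify slopes with primitive classes in $H_1(\partial X)$ up to sign. We write $\Delta(\alpha,\beta)$ for the distance between two slopes and $X(\alpha)$ for the Dehn filling along $\alpha$. The kernel of $H_1(\partial X)\to H_1(X)$ is generated by $n_X\lambda_X$, where $\lambda_X$ is the *rational longitude* and $n_X\ge1$ is its order in $H_1(X)$.

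Call $X$ a *homology solid torus* if $H_1(X,\partial X)=0$. By duality, this means that $H_1(X)$ is infinite cyclic and generated by a boundary class. In that case $n_X=1$ and $H_1(X(\alpha))\cong\mathbf Z/\Delta(\alpha,\lambda_X)$.

LEMMA 2.2. *Let $Y$ be triangular.*

(1) *Either $\pi_1(Y)$ is finite cyclic, or $Y$ contains an essential sphere or an incompressible torus.*

(2) *There is no surjection $\pi_1(Y)\to\mathbf Z/2\oplus\mathbf Z/2$.*

(3) *Of any two knot manifolds in $Y$ with disjoint interiors, at least one is a homology solid torus.*

*Proof.* If (1) fails, geometrization shows that $Y$ is hyperbolic or Seifert-fibered over a sphere with three cone points. The holonomy, or Lemma 2.1 (2), then gives an irreducible representation. Part (2) holds because $\mathbf Z/2\oplus\mathbf Z/2=T(2,2,2)$. If (3) fails, collapse the complement of the two interiors to a point. This maps $\pi_1(Y)$ onto some $\mathbf Z/a*\mathbf Z/b$ with $a,b\ge2$, and hence onto $T(a,b,2)$. □

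LEMMA 2.3. *Let $T$ be a boundary torus of a 3-manifold $X$. Let $A\subset\mathrm{PSL}_2(\mathbf C)$ be a conjugate of the diagonal subgroup or of the upper unipotent subgroup. Then a homomorphism $\pi_1(T)\to A$ which kills the kernel of $H_1(T)\to H_1(X)$ extends to a homomorphism $\pi_1(X)\to A$.*

*Proof.* The group $A$ is abelian and divisible, so a homomorphism to $A$ from a subgroup of $H_1(X)$ extends to $H_1(X)$. □

We shall need two homology calculations. The first is familiar from the theory of satellite knots.

LEMMA 2.4. *Let $X$ be a homology solid torus with longitude $\lambda$, and let $\mu$ be a slope with $\Delta(\mu,\lambda)=1$. Let $X_1\subset\operatorname{int}X$ be a knot manifold with rational longitude $\lambda_1$, and put $W=X\setminus\operatorname{int}X_1$. Then $X_1$ is a homology solid torus and $H_1(W)$ is free abelian on $\mu,\lambda_1$. With suitable orientations there are an integer $w\ge0$ and a slope $\mu_1$ on $\partial X_1$, with $\Delta(\mu_1,\lambda_1)=1$, such that*
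$$\lambda=w\lambda_1,\qquad \mu_1=w\mu\qquad\text{in }H_1(W).$$

*Proof.* By excision, $H_1(X_1,\partial X_1)$ is a quotient of $H_1(X,\partial X)=0$. The Mayer–Vietoris sequence then gives $H_1(X)\cong H_1(W)/\langle\lambda_1\rangle$. Filling $W$ along $\mu$ and $\lambda_1$ therefore yields a homology sphere. In it, $W$ is the exterior of a two-component link with meridians $\mu$ and $\lambda_1$. The Seifert longitude of the first component is $\lambda$. Take $\mu_1$ to be that of the second and $w$ to be the linking number. □

We call $w$ the *winding number*. The image of $H_1(\partial X_1)$ in $H_1(X)=\mathbf Z$ is $w\mathbf Z$.

*Remark* 2.5. Suppose that $X$ is a knot exterior in $S^3$ with meridian $\mu$, and that $\partial X_1$ is a JSJ torus or is parallel to $\partial X$. Then $X_1$ is a knot exterior with meridian $\mu_1$. A Seifert piece of $X$ is a torus knot exterior, a cable space or a composing space [15, Lemma VI.3.4]. Cabling and connected sum have nonzero winding numbers, so $w\neq0$ whenever $W$ contains no hyperbolic piece.

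For the second calculation, let $S$ be Seifert-fibered over a planar surface, with regular fiber $h$, cone orders $a_1,\dots,a_k$ and boundary tori $T_0,\dots,T_r$. Fill $T_1,\dots,T_r$ along slopes $\beta_1,\dots,\beta_r$ to obtain a knot manifold $D$, and put $d_i=\Delta(\beta_i,h)$. The usual presentation of $\pi_1(S)$ gives

$$H_1(D)/\langle h\rangle\cong\bigoplus_j\mathbf Z/a_j\oplus\bigoplus_i\mathbf Z/d_i,\qquad H_1(D,\partial D)\cong H_1(D)/\langle h,s\rangle. \tag{2.6}$$

Here $\mathbf Z/0=\mathbf Z$, and $s$ is a slope on $T_0$ with $\Delta(s,h)=1$ which corresponds to $(1,\dots,1)$. If no $d_i$ is zero, then $D$ is Seifert-fibered over a disc. Its cone orders are then the $a_j$ together with those $d_i$ which exceed 1, and $h$ has infinite order in $H_1(D)$.

In a $\mathbf Z/2$-homology sphere every closed surface separates and is orientable. All Seifert pieces with boundary in such a manifold therefore have planar bases.

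## 3. Triangular filling slopes

The results on exceptional fillings that we use are collected in the next statement. A manifold is *toroidal* if it contains an incompressible torus, and $S^1\times S^2$ counts as reducible.

THEOREM 3.1. *Let $M$ be a hyperbolic 3-manifold whose boundary consists of tori, and let $\alpha,\beta$ be slopes on one of them.*

(1) *If $\partial M$ is disconnected and neither $M(\alpha)$ nor $M(\beta)$ is hyperbolic, then $\Delta(\alpha,\beta)\le5$* ([10]; *see also* [16]).

(2) *If $\partial M$ is connected, then $\Delta(\alpha,\beta)$ is bounded as follows.*

| $M(\alpha)$ | $M(\beta)$ | Bound | Reference |
|---|---|---|---|
| cyclic $\pi_1$ | cyclic $\pi_1$ | 1 | [7] |
| reducible | cyclic $\pi_1$ | 1 | [5, Th. 1.2 (1)] |
| reducible | reducible | 1 | [14] |
| reducible | toroidal | 3 | [19], [21] |
| $S^3$ | toroidal | 2 | [13] |
| lens space | toroidal | 5 | [11] |
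| toroidal | toroidal | 8 | [10] |

(3) *If two toroidal fillings are at distance $6$, then $M$ is the $(-2)$-filling of one cusp of the suitably oriented Whitehead link exterior* [10]. *In standard coordinates on the other cusp, the exceptional slopes of this manifold are $\infty,-2,-1,0,1,2,3,4$* [17].

PROPOSITION 3.2. *Let $M$ be a hyperbolic knot manifold.*

(1) *If $\alpha\ne\beta$ and both $M(\alpha)$ and $M(\beta)$ are triangular, then $\Delta(\alpha,\beta)$ has at most one prime divisor.*

(2) *If $M$ is a knot exterior in $S^3$ with meridian $\mu$, and $M(\alpha)$ is triangular, then $\Delta(\alpha,\mu)\le2$.*

*Proof.* Suppose that $\Delta(\alpha,\beta)$ has two distinct prime divisors. It is then at least 6, so Lemma 2.2 (1) and the table show that both fillings are toroidal and that $\Delta(\alpha,\beta)\le8$. As 7 and 8 are prime powers, the distance is 6. By Theorem 3.1 (3), the slopes are $-2$ and $4$. The Whitehead link has linking number zero, so $H_1(M(-2))\cong\mathbf Z/2\oplus\mathbf Z/2$. This contradicts Lemma 2.2 (2).

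Part (2) follows directly from Lemma 2.2 (1) and the table. □

We also need a consequence of the orbifold theorem.

PROPOSITION 3.3. *Let $M$ be the exterior of a hyperbolic knot in $S^3$, let $\alpha$ be a slope, and let $n\ge3$. There is an irreducible representation $\rho$ of $M$ such that $\rho(\alpha)$ has order $n$ and $\rho(\pi_1(\partial M))$ is diagonalizable.*

*Proof.* Let $\mathcal O$ be the orbifold with underlying space $M(\alpha)$ whose singular set is the core of the filling, with order $n$. An orientable 2-suborbifold of nonnegative Euler characteristic is either a torus missing the core or a sphere with at most three cone points.

A sphere with one or three cone points would be nonseparating, and no surgery on a nontrivial knot contains such a sphere [8]. A sphere without cone points bounds a ball in $M$. A sphere with two cone points meets $M$ in an incompressible annulus. This annulus is boundary-parallel, so the sphere bounds a ball with an unknotted singular arc. Finally, a torus in $M$ is compressible or boundary-parallel, and in both cases it compresses in $\mathcal O$.

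Thus $\mathcal O$ is irreducible and atoroidal, with nonempty singular set. By the orbifold theorem [4] it is geometric. Let $\Gamma=\pi_1(M)/\langle\!\langle\alpha^n\rangle\!\rangle$ be its fundamental group. The element $\alpha$ acts on the model space as a rotation of order $n$.

No finite cover of $\mathcal O$ carries a nonzero Killing field. Otherwise its compact isometry group would contain a circle. That circle would act nontrivially on the exterior of the singular set, which is a finite cover of $M$, and this is impossible since $M$ is hyperbolic.

This observation excludes $S^2\times\mathbf R$, $\mathbf H^2\times\mathbf R$, $\mathrm{Nil}$ and $\widetilde{\mathrm{SL}}_2(\mathbf R)$, where a subgroup of index at most 2 in $\Gamma$ preserves the vertical Killing field. The geometry $\mathrm{Sol}$ has no rotation of order greater than 2. Three geometries remain.

- If $\mathcal O$ is hyperbolic, take $\rho$ to be the holonomy.
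- If $\mathcal O$ is Euclidean, take the linear part $\Gamma\to\mathrm{SO}(3)$. Its image is finite. It is not cyclic, for otherwise $\Gamma$ would preserve a nonzero parallel field.
- If $\mathcal O$ is spherical, consider the two projections $\mathrm{SO}(4)\to\mathrm{SO}(3)$. If both images of $\Gamma$ were cyclic, $\Gamma$ would lie in a maximal torus and $\mathcal O$ would have a nonzero Killing field. Take a projection with noncyclic image.

A noncyclic finite subgroup of $\mathrm{SO}(3)\subset\mathrm{PSL}_2(\mathbf C)$ has no fixed point on $\mathbf CP^1$, so $\rho$ is irreducible in each case. In each case, too, $\rho(\alpha)$ is a rotation of order $n\ge3$. Its centralizer is conjugate to the diagonal subgroup and contains $\rho(\pi_1(\partial M))$. □

## 4. Extending slopes of graph manifolds

*Definition.* A slope $\alpha$ on the boundary of a knot manifold $G$ is *extending* if every representation of $\partial G$ which kills $\alpha$ extends to a representation of $G$.

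A representation of a torus which kills a slope has cyclic image. Lemma 2.3 therefore shows that $\lambda_G$ is always extending.

LEMMA 4.1. *Let $X=Z\cup G$, where the knot manifold $G$ is glued to a boundary torus of $Z$, and let $\alpha$ be an extending slope of $G$. The restriction to $Z$ of any representation of $Z(\alpha)$ extends over $X$. The extension is irreducible if the original representation is. In particular, if $X$ is closed and triangular, so is $Z(\alpha)$.*

*Proof.* Apply van Kampen's theorem, and note that $\pi_1(Z)\to\pi_1(Z(\alpha))$ is onto. □

LEMMA 4.2. *If $D$ is Seifert-fibered over a disc with at least two cone points, then its fiber $h$ is an extending slope.*

*Proof.* The group $\pi_1(D)/\langle h\rangle$ is the free product of the cyclic groups $\langle x_j\mid x_j^{a_j}\rangle$, and $\pi_1(\partial D)/\langle h\rangle$ is generated by $x_1\cdots x_k$. Send $x_3,\dots,x_k$ to 1 and choose the images of $x_1,x_2$ by Lemma 2.1 (1). □

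By a *graph knot manifold* we mean an irreducible knot manifold with incompressible boundary, all of whose pieces are Seifert-fibered over planar surfaces.

PROPOSITION 4.3. *Let $G$ be a graph knot manifold which is a homology solid torus. Then $G$ has an extending slope $\phi\ne\lambda_G$ such that $\Delta(\phi,\lambda_G)$ is divisible by two distinct primes.*

*Proof.* We induct on the number of pieces. Write $\lambda=\lambda_G$. Let $S$ be the piece containing $\partial G$, with fiber $h$ and cone orders $a_1,\dots,a_k$. Let $G_1,\dots,G_r$ be the closures of the components of $G\setminus S$. They are homology solid tori by Lemma 2.4; denote their longitudes by $\lambda_i$. Replacing each $G_i$ by a solid torus with meridian $\lambda_i$ does not change first homology. Hence (2.6), with $\beta_i=\lambda_i$, computes $H_1(G,\partial G)$.

*Case* 1. $r=0$. Here $k\ge2$, since $\partial G$ is incompressible. By (2.6) the group $\bigoplus\mathbf Z/a_j$ is cyclic, so the $a_j$ are pairwise coprime. Moreover $\Delta(h,\lambda)=|H_1(G(h))|=a_1\cdots a_k$. By Lemma 4.2 we may take $\phi=h$.

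*Case* 2. $r\ge1$ and no $\lambda_i$ equals $h$. Apply Lemma 2.4 to $G_1\subset G$. The class $h$ lies on $\partial G_1$ and has infinite order in $H_1(G)$, so $w\neq0$. By induction $G_1$ has an extending slope $\phi_1=p\mu_1+q\lambda_1$, where $p\ne0$ has two distinct prime divisors. In $H_1(W)$ we have
$$pw^2\mu+q\lambda=w\phi_1 .$$
The rational longitude $\phi$ of $W(\phi_1)$ is therefore the primitive class proportional to $pw^2\mu+q\lambda$. Since $p$ and $q$ are coprime,
$$\Delta(\phi,\lambda)=|p|\,\frac{w^2}{\gcd(w^2,q)},$$
which is a nonzero multiple of $p$. A representation of $\partial G$ which kills $\phi$ extends over $W(\phi_1)$, and hence over $G$ by Lemma 4.1.

*Case* 3. Some $\lambda_i$, say $\lambda_1$, equals $h$. Then $d_1=0$, and (2.6) gives
$$0=H_1(G,\partial G)\cong\bigoplus_j\mathbf Z/a_j\oplus\bigoplus_{i\ge2}\mathbf Z/d_i .$$
Thus $k=0$ and $d_i=1$ for $i\ge2$. Filling $S$ along $\lambda_2,\dots,\lambda_r$ therefore produces a copy of $T^2\times I$. This product identifies $\partial G_1$ with $\partial G$ and carries $\lambda_1$ to $\lambda$. Let $\phi$ be the image of the slope $\phi_1$ supplied by induction. Then $\Delta(\phi,\lambda)=\Delta(\phi_1,\lambda_1)$, and $\phi$ is extending by Lemma 4.1. □

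COROLLARY 4.4. *Let $N$ be a hyperbolic manifold with $m\ge1$ boundary tori. Suppose that graph knot manifolds $G_1,\dots,G_{m-1}$, each a homology solid torus, are glued to all but one of them. Then there are extending slopes $\alpha_i$ of the $G_i$ for which $M=N(\alpha_1,\dots,\alpha_{m-1})$ is a hyperbolic knot manifold.*

*Proof.* Suppose that $i\le m-1$ and that $N(\alpha_1,\dots,\alpha_{i-1})$ is hyperbolic. It has at least two cusps. By Proposition 4.3, $G_i$ has two extending slopes at distance at least 6. By Theorem 3.1 (1), one of them gives a hyperbolic filling, and we take it as $\alpha_i$. □

## 5. Proof of Theorem 1.1

The group $H_1(Y(K,p))$ is generated by $a$ and $b$, subject to $2b=0$ and $b=2pa$. It is therefore cyclic of order $4|p|$, and it suffices to show that every $\rho:\pi_1(Y(K,p))\to\mathrm{SL}_2(\mathbf C)$ has abelian image. Put $A=\rho(a)$ and $B=\rho(b)$, so that $\rho(\mu)=A^2$. The image of $\rho$ is generated by $A$ and $\rho(\pi_1(E(K)))$.

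Suppose first that $A^2=\pm I$. The meridian normally generates $\pi_1(E(K))$, so this subgroup maps into $\{\pm I\}$. Thus the image of $\rho$ is abelian.

Suppose next that $A^2\neq\pm I$. The centralizer of $A^2$ in $\mathrm{SL}_2(\mathbf C)$ is then abelian. It contains $A$ and $B$, because $a^2$ is central in $\pi_1(Q)$. Hence $B=ABA^{-1}=B^{-1}$, which forces $B=\pm I$. The projection of $\rho|\pi_1(E(K))$ to $\mathrm{PSL}_2(\mathbf C)$ now factors through the fundamental group of the lens space. So $\rho(\pi_1(E(K)))$ is a central extension of a cyclic group, and is abelian. It is consequently generated by $\rho(\mu)=A^2$, and the image of $\rho$ is generated by $A$.

When $K$ is hyperbolic, $Y(K,p)$ is a union of two irreducible manifolds along an incompressible torus. It is irreducible, and $E(K)$ is its only hyperbolic piece. Baker [1] has shown that the hyperbolic knots in Berge's families [3], all of which have integral lens space surgeries, have unbounded volume. This proves the last assertion. □

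## 6. Proof of Theorem 1.2

Assume that $Y$ is triangular. The fundamental group of a prime summand is a quotient of $\pi_1(Y)$, so we may suppose that $Y$ is irreducible. It is not hyperbolic, and every torus in it separates. Thus
$$Y=N\cup G_1\cup\dots\cup G_m,\qquad m\ge1,$$
where $N$ is hyperbolic and the $G_i$ are disjoint graph knot manifolds.

By Lemma 2.2 (3) we may number them so that $G_1,\dots,G_{m-1}$ are homology solid tori. Write $G=G_m$. Corollary 4.4 and Lemma 4.1 provide a hyperbolic knot manifold $M$ for which
$$Y_1=M\cup G$$
is triangular. The order of $H_1(Y_1)$ need not be odd. We retain only the following fact, which holds because the group in question is a quotient of $H_1(Y)$.

(6.1) For each knot manifold $G'\subset G$, the group $H_1(G',\partial G')$ is finite of odd order.

Suppose that $G$ is a homology solid torus, and let $\phi$ be the slope given by Proposition 4.3. Then $M(\lambda_G)$ and $M(\phi)$ are both triangular, contrary to Proposition 3.2 (1). Hence $H_1(G,\partial G)\ne0$.

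Among the knot manifolds in $G$ bounded by $\partial G$ or by a JSJ torus, choose a minimal one, $G_0$, which is not a homology solid torus. It is the union of a Seifert piece $S$, with fiber $h$, and $r\ge0$ homology solid tori $G'_1,\dots,G'_r$. Put $E=Y_1\setminus\operatorname{int}G_0$. By Lemma 2.2 (3), $E$ is a homology solid torus.

*Claim* 1. There are extending slopes $\beta_i$ of the $G'_i$ such that $D=S(\beta_1,\dots,\beta_r)$ is Seifert-fibered over a disc with fiber $h$ and at least two cone points. They can be chosen so that either $n_D\ge3$ or $\Delta(\lambda_D,h)\ge3$.

*Proof of Claim* 1. Let $\lambda_i$ be the longitude of $G_i'$.

If no $\lambda_i$ equals $h$, take $\beta_i=\lambda_i$. Then $H_1(D,\partial D)\cong H_1(G_0,\partial G_0)$ is nontrivial and of odd order. By (2.6), $D$ has at least two cone points, and one of them has order at least 3.

Suppose instead that $\lambda_1=h$. By (2.6) and (6.1),
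$$H_1(G_0,\partial G_0)\cong\bigoplus_j\mathbf Z/a_j\oplus\bigoplus_{i\ge2}\mathbf Z/\Delta(\lambda_i,h)$$
is nontrivial and of odd order. All the integers on the right are therefore odd, and one of them is at least 3. Take $\beta_i=\lambda_i$ for $i\ge2$, and let $\beta_1$ be the slope given by Proposition 4.3. It contributes a further cone point, of order at least 6. By (2.6), $H_1(D,\partial D)$ is a quotient of the displayed group, so again it has odd order.

In both cases duality identifies $H_1(D,\partial D)$ with the torsion subgroup of $H_1(D)$. Thus $n_D$ is odd. Also $q=\Delta(\lambda_D,h)$ is nonzero, because $h$ has infinite order in $H_1(D)$. If $n_D=1$, then $qs=0$ in $H_1(D)/\langle h\rangle$. By (2.6) every cone order divides $q$, and so $q\ge3$. □

By Lemma 4.1 the manifold
$$Y_2=E\cup D$$
is triangular.

*Claim* 2. $E(h)\cong S^3$.

*Proof of Claim* 2. The group $H_1(E(h))$ is cyclic and generated by $s$. If it is nontrivial, it maps onto $\mathbf Z/c$ for some $c\ge2$. Let $a,b$ be the orders of two cone points of $D$. There is a surjection $\pi_1(D)\to T(a,b,c)$ which kills $h$ and sends $s$ to $xy$. On $\pi_1(\partial D)$ it agrees with the composition
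$$\pi_1(E)\to H_1(E(h))\to\mathbf Z/c\to\langle xy\rangle .$$
Thus $\pi_1(Y_2)$ maps onto $T(a,b,c)$, contrary to Lemma 2.1 (2).

So $E(h)$ is an integral homology sphere, and it is triangular by Lemmas 4.1 and 4.2. By Zentner's theorem [22, Th. 9.4], every integral homology sphere other than $S^3$ has an irreducible $\mathrm{SL}_2(\mathbf C)$-representation. The claim follows. □

We may now regard $E$ as a knot exterior in $S^3$, with meridian $\mu=h$ and longitude $\lambda$. Apply Lemma 2.4 to $M\subset E$, taking $W$ to be a collar if $M=E$. From here on, $\mu_1$ and $\lambda_1$ denote the resulting slopes on $\partial M$. By Remark 2.5, $M$ is the exterior of a hyperbolic knot with meridian $\mu_1$, and $w\ge1$. Write
$$\lambda_D=p\mu+q\lambda,\qquad q=\Delta(\lambda_D,h)\ge1,\qquad g=\gcd(p,w^2).$$
Consider the slope
$$\alpha=\frac1g\,(p\mu_1+qw^2\lambda_1)$$
on $\partial M$; compare [12]. It satisfies

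$$g\alpha=w\lambda_D\quad\text{in }H_1(W),\qquad\qquad \Delta(\alpha,\mu_1)=qw^2/g. \tag{6.2}$$

The first identity shows that $\alpha$ is the rational longitude of the knot manifold $V=W\cup D$. Since $Y_2=M\cup V$ is triangular, so is $M(\alpha)$. Proposition 3.2 (2) gives $qw^2/g\le2$. In particular $q\le2$, and so $n_D\ge3$ by Claim 1.

We also have $w^2/g\in\{1,2\}$, which implies that $w$ divides $g$. As $H_1(W)$ is torsion-free, (6.2) yields $\lambda_D=(g/w)\alpha$. The map $H_1(\partial D)\to H_1(W)$ is injective because $w\neq0$. By the Mayer–Vietoris sequence, $H_1(D)\to H_1(V)$ is injective as well. Thus a multiple of $\alpha$ has order $n_D$ in $H_1(V)$, and it follows that $n_V\ge3$.

Apply Proposition 3.3 to $M$ and $\alpha$ with $n=n_V$. The resulting irreducible representation is diagonalizable on $\partial M$ and kills $n_V\alpha$. By Lemma 2.3 it extends over $V$. This contradicts the fact that $Y_2$ is triangular.

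Hence $Y$ has an irreducible representation in $\mathrm{PSL}_2(\mathbf C)$. It lifts to $\mathrm{SL}_2(\mathbf C)$ because $H^2(Y;\mathbf Z/2)=0$. □

## 7. Proof of Theorem 1.3

We first find a knot exterior $X\subset E(K)$, with meridian $\mu_1$, and an irreducible representation $\rho$ of $X$ which is unipotent on $\partial X$ and satisfies $\rho(\mu_1)\ne1$.

Suppose that $E(K)$ has a hyperbolic piece $N$. Let $X$ be the union of $N$ with all the pieces that it separates from $\partial E(K)$. The closures of the components of $X\setminus N$ are graph knot manifolds, and they are homology solid tori by Lemma 2.4. Let $M$ be the hyperbolic knot manifold given by Corollary 4.4. By Lemma 4.1 its holonomy determines an irreducible representation $\rho$ of $X$. On $\partial X=\partial M$ this representation is unipotent and injective.

If $E(K)$ has no hyperbolic piece, let $X$ be a piece with connected boundary. It is a torus knot exterior, so it has two cone points of different orders, and $\Delta(\mu_1,h)=1$. Lemma 2.1 (1) gives an irreducible representation which kills $h$ and sends $\mu_1$ to a parabolic element.

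In both cases the closure $W$ of $E(K)\setminus X$, taken to be a collar if $X=E(K)$, contains no hyperbolic piece. By Remark 2.5 the winding number $w$ is nonzero, so $H_1(\partial X)\to H_1(W)$ is injective. Lemma 2.3 extends $\rho$ over $W$ with unipotent values. Since $\rho(\mu)^w=\rho(\mu_1)\ne1$, the element $\rho(\mu)$ is parabolic.

The representation lifts to $\mathrm{SL}_2(\mathbf C)$ because $H^2(E(K);\mathbf Z/2)=0$. After multiplying, if necessary, by the nontrivial homomorphism $\pi_1(E(K))\to\{\pm I\}$, the meridians have trace 2. □

Proposition 4.3 uses a Seifert piece to produce its second extending slope. We know no substitute for this when a closed manifold is the union of two hyperbolic knot manifolds, and so we leave the following open.

*Question* 7.1. Is every $\mathrm{SL}_2(\mathbf C)$-reducible $\mathbf Z/2$-homology sphere a graph manifold?
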